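# Singular Legendrian varieties cut out by quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** I classify the irreducible Legendrian subvarieties of $\mathbb P^{2n-1}$ that are cut out by quadrics and whose singular locus has codimension greater than $\min\{n/3,\sqrt{10n\log_2 2n}\}$. They are joins of linear spaces, subadjoint varieties and members of one series of singular varieties. The constant $1/3$ is optimal, and no bound of smaller order than $\log n$ suffices. A second result is that a smooth irreducible Legendrian variety is linear or subadjoint as soon as it is a set-theoretic intersection of quadrics.

## 1. Introduction

The main result of this article extends the classification of Legendrian varieties generated by quadrics to singular varieties. Buczyński [B1] proved that a smooth irreducible Legendrian variety whose ideal is generated by quadrics is either linear or *subadjoint*. The subadjoint varieties are the twisted cubic, $\mathbb P^1\times Q^{k-2}$ for $k\ge3$, $Gr_L(3,6)$, $Gr(3,6)$, the spinor variety $\mathbb S_6$ and the 27-dimensional $E_7$ variety. He also asked whether singular examples exist.

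Let $V$ be a complex symplectic space of dimension $2n$, and let $X\subset\mathbb P(V)$ be Legendrian with affine cone $\hat X$. I say that $X$ is *cut out by quadrics* if it is a scheme-theoretic intersection of quadrics. Put
$$c(X)=n-\dim\operatorname{Sing}\hat X .$$
This is the codimension of the singular locus if $X$ is singular. It equals $n$ if $X$ is smooth and not linear, and $\infty$ if $X$ is linear.

There are two basic sources of singular examples.

- The *join* of Legendrian varieties $X_i\subset\mathbb P(V_i)$ has the cone $\prod\hat X_i\subset\bigoplus V_i$.
- Let $E$ be symplectic of dimension $2m$ and $U$ orthogonal of dimension $k>2m$. The *orthosymplectic variety* $X_{m,k}\subset\mathbb P(E\otimes U)$ consists of the tensors with isotropic support in both factors. It has $n=mk$ and $c=k-2m+2$, and $X_{1,k}=\mathbb P^1\times Q^{k-2}$.

Call $X$ *standard* if it is a join of one or more linear, subadjoint and orthosymplectic varieties. The ideal of a standard variety is generated by quadrics and linear forms.

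**Theorem 1.1.** *Let $X\subset\mathbb P^{2n-1}$ be an irreducible Legendrian variety cut out by quadrics. If*
$$c(X)>\min\Big\{\frac n3,\ \sqrt{10\,n\log_2(2n)}\Big\},$$
*then $X$ is standard.*

**Corollary 1.2.** *Let $X\subset\mathbb P^{2n-1}$ be an irreducible nondegenerate Legendrian variety cut out by quadrics. Then $c(X)>n/2$ if and only if $X$ is subadjoint. Moreover, $c(X)>n/3$ if and only if $X$ is one of the following:*

- *a subadjoint variety;*
- *the join of two subadjoint varieties in $\mathbb P^{2n_1-1}$ and $\mathbb P^{2n_2-1}$ with $n_1\le n_2<2n_1$;*
- *$X_{2,k}$ with $k\ge7$.*

The join of two twisted cubics has $c=n/2$, and Example 3.2 is a non-standard surface with $c=n/3$. So both constants are optimal. One might hope that every example is standard once $c$ exceeds an absolute constant. This is false.

**Theorem 1.3.** *For every $s\ge2$ there is a non-standard irreducible Legendrian variety, with ideal generated by quadrics, such that $n=3\cdot2^{s-1}+s$ and $c=s\ge\log_2n-1$.*

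I do not know the optimal order of growth of the bound in Theorem 1.1. The two theorems place it between $\log n$ and $\sqrt{n\log n}$.

For smooth varieties the hypothesis on the equations can be weakened as well.

**Theorem 1.4.** *A smooth irreducible Legendrian variety which is a set-theoretic intersection of quadrics is linear or subadjoint.*

The subadjoint varieties have also been characterised among homogeneous varieties of Picard number one [LM], by the isotropy representation [Hw], and by their codegree [Ye]. The monograph [B2] surveys the subject. To my knowledge, the theorem of [B1] has so far been the strongest result in terms of quadrics.

From [B1] I take the identification of the quadrics with the Lie algebra of the symmetry group. The rest of the argument is different, since for singular $X$ this group is not transitive and need not be reductive. The cone over $X_{m,k}$ is the self-commuting cone of the Lie superalgebra $\mathfrak{osp}(k|2m)$, studied in [Gr] and [DS]. The exceptional role of the defining module of $Sp_{2m}$ in the theory of moment maps appears in [Kn]. The parity condition of Lemma 4.1 is a form of the anomaly condition discussed in [BSV, §5.1].

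Section 2 fixes the notation. Section 3 contains the examples and proves Theorem 1.3. Section 4 studies irreducible representations. Theorem 1.1 is proved in Section 5 and Theorem 1.4 in Section 6.

## 2. Basic definitions

A subvariety of $(V,\omega)$ is *isotropic* if $\omega$ vanishes on its tangent spaces at smooth points. It is *Lagrangian* if, in addition, it has pure dimension $n$. The variety $X$ is *Legendrian* if $\hat X$ is Lagrangian. Every subvariety of an isotropic variety is isotropic [CG, Prop. 1.3.30]. A degenerate Legendrian variety is a point or a join with a point [B1, §2].

Let a connected linear algebraic group $G$ act symplectically on $V$. For $\xi\in\mathfrak g$ put $q_\xi(v)=\omega(\xi v,v)$, and let
$$Z(V)=\{v\in V: q_\xi(v)=0\text{ for all }\xi\in\mathfrak g\}$$
be the zero fibre of the moment map. Since $dq_\xi=2\omega(\xi v,\cdot)$, the scheme defined by the $q_\xi$ has tangent space $(\mathfrak gv)^\perp$ at $v$. In particular, the orbits in $Z(V)$ are isotropic.

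I will use the following facts without comment.

- Restricting to a subgroup enlarges $Z(V)$.
- For an orthogonal sum, $Z(V_1)\times Z(V_2)\subset Z(V_1\oplus V_2)$.
- If $G$ is reductive and $v,v'$ have weights $\lambda,\lambda'$, then $\omega(\mathfrak gv,v')=0$ unless $\lambda+\lambda'$ is a root or zero. So the highest weight vector of an irreducible $V$ lies in $Z(V)$, unless $G$ acts as the whole of $Sp(V)$. In that case $Z(V)=0$.

**Definition.** The module $V$ is *admissible* if $Z(V)$ is isotropic. Its *defect* is then $\delta(V)=\frac12\dim V-\dim Z(V)\ge0$.

**Lemma 2.1** ([B1]). *Let $X$ be an irreducible non-linear Legendrian variety, and let $G$ be the identity component of its stabiliser in $Sp(V)$. The quadrics containing $X$ are the $q_\xi$ with $\xi\in\mathfrak g$. If $X$ is cut out by quadrics, then the smooth locus of $\hat X$ is a single orbit. In that case every nonempty closed $G$-stable subset $\Gamma\subsetneq\hat X$ has codimension at least $c(X)$.*

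**Proof.** For $\xi\in\mathfrak{sp}(V)$, the form $q_\xi$ vanishes on $\hat X$ if and only if $\xi v\in(T_v\hat X)^\perp=T_v\hat X$ at all smooth points $v$. This means that $\xi\in\mathfrak g$. If $X$ is cut out by quadrics, then $T_v\hat X=(\mathfrak gv)^\perp$ at every smooth point, so $\mathfrak gv=T_v\hat X$. Thus every smooth point lies in the open orbit. ∎

**Lemma 2.2.** *Let a reductive group $A$ act symplectically on $V$, preserving $\hat X$. Suppose that some self-dual irreducible $A$-module occurs in $V$ with odd multiplicity. Then $A$ fixes no smooth point of $\hat X$, and $c(X)\le\operatorname{codim}V^A$.*

**Proof.** If $T$ is the tangent space at a fixed smooth point, then $V\simeq T\oplus T^*$ as an $A$-module, which is impossible. So $\hat X\cap V^A$ lies in the singular locus. It contains $0$ and has codimension at most $\operatorname{codim}V^A$ in $\hat X$. ∎

## 3. Examples

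### 3.1 Orthosymplectic varieties

Let $\dim E=2m$ and $\dim U=k\ge1$. Let $Z_{m,k}=Z(E\otimes U)$ for the group $Sp(E)\times SO(U)$. Write a tensor of rank $\rho$ as $a=\sum_{i=1}^\rho e_i\otimes u_i$. The two components of the moment map are
$$\mu_E(a)=\sum_{i,j}(u_i,u_j)\,e_ie_j\in\operatorname{Sym}^2E,\qquad \mu_U(a)=\sum_{i,j}\omega(e_i,e_j)\,u_i\wedge u_j\in\Lambda^2U .$$
So $\mu_E(a)=0$ if and only if the support $\langle u_i\rangle$ is isotropic, and $\mu_U(a)=0$ if and only if the support $\langle e_i\rangle$ is isotropic.

Adding $\rho^2$ to the dimensions of the two isotropic Grassmannians, one finds that the rank $\rho$ locus of $Z_{m,k}$ has dimension
$$mk-(m-\rho)(k-2\rho),\qquad 0\le\rho\le\min(m,k/2).$$

**Proposition 3.1.**

1. *If $k\le2m$ is even, then $Z_{m,k}$ has two components of dimension $mk$.*
2. *If $k=2r+1<2m$, then $\dim Z_{m,k}=mk-(m-r)$.*
3. *If $k>2m$, then $Z_{m,k}$ is irreducible and Lagrangian, its ideal is generated by quadrics, and $c=k-2m+2$.*

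**Proof.** Parts 1 and 2 follow from the dimension formula. In part 1 the two components correspond to the two families of maximal isotropic subspaces of $U$.

For $k>2m$ the rank $m$ locus is a dense orbit of dimension $mk$, hence Lagrangian. By Cauchy's formula and Weyl's construction [FH, §§17.3, 19.5], the quotient of $\mathbb C[E\otimes U]$ by the components of $\mu_E$ and $\mu_U$ is $\bigoplus\mathbb S_{\langle\lambda\rangle}E\otimes\mathbb S_{[\lambda]}U$. Here $\lambda$ runs over the partitions with at most $m$ parts. The summands are irreducible and pairwise non-isomorphic. Each is generated by a product of minors of size at most $m$, which does not vanish on $Z_{m,k}$. So these quadrics generate the ideal, and the singular locus is the locus $\rho<m$. ∎

### 3.2 A singular surface

**Example 3.2.** Let $G=SL_2$ and $V=\operatorname{Sym}^5\mathbb C^2$. For $f=\sum\binom5i a_ix^{5-i}y^i$, the equations of $Z(V)$ are
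$$a_0a_4-4a_1a_3+3a_2^2=a_0a_5-3a_1a_4+2a_2a_3=a_1a_5-4a_2a_4+3a_3^2=0 .$$
If $f$ has two distinct roots, we may assume $a_0=a_5=0$. The equations then give $a_2=a_3=a_1a_4=0$. So $Z(V)$ is the closure of the three-dimensional orbit of $x^4y$, and it is Lagrangian.

The three quadrics define a generically reduced complete intersection, so they generate the ideal. The surface $X$ is the tangent developable of the rational normal quintic (compare [IS]), and it is singular along that curve. Thus $n=3$ and $c=1$. It is not standard, because standard surfaces have $c\ge2$.

### 3.3 Non-standard varieties with small singular locus

**Proof of Theorem 1.3.** Let $E_1,\dots,E_s$ be symplectic planes, and put
$$L=\prod SL(E_i),\qquad M=\operatorname{Sym}^2E_1\otimes E_2\otimes\dots\otimes E_s,\qquad V=M\oplus M^*\oplus\bigoplus E_i .$$
Write the points of $V$ as $p=(y,w,v_1,\dots,v_s)$. Let $Y\subset M$ be the cone of tensors $x_1^2\otimes x_2\otimes\dots\otimes x_s$. Let $R$ be the quotient of $\mathbb C[V]$ by the following quadrics:

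- (a) the equations of $Y$, and the components of each $y\otimes v_i$ outside the Cartan product of $M$ and $E_i$;
- (b) $w(y)$;
- (c) $q_\xi(p)=2w(\xi y)+\sum\omega(\xi v_i,v_i)$ for $\xi\in\mathfrak l$.

*The open part.* Let $\Lambda^\circ\subset\operatorname{Spec}R$ be the open subscheme $y\ne0$. Fix $y=x_1^2\otimes\dots\otimes x_s\neq0$. Then (a) says that $v_i=u_ix_i$ for scalars $u_i$. Choose $\xi_i\in\mathfrak{sl}(E_i)$ with $\omega(\xi_ix_i,x_i)=-2$. The remaining equations become
$$w(y)=0,\qquad w(\xi_iy)=u_i^2\quad(i=1,\dots,s).$$
The vectors $y,\xi_1y,\dots,\xi_sy$ are linearly independent. So the fibre over $y$ is an affine space of dimension $\dim M-1$, and it is isotropic.

Since $L$ is transitive on $Y\setminus0$, the scheme $\Lambda^\circ$ is smooth and irreducible of dimension $\dim M+s=n$. Its tangent space at $p$ is spanned by the tangent space of the fibre and by $\mathfrak lp$. By (c), $\mathfrak lp$ is orthogonal to the whole tangent space. Hence $\Lambda^\circ$ is Lagrangian.

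*The ring $R$ is a domain.* Grade $R=\bigoplus_IR_I$ by the set $I$ of indices $i$ for which the degree in $v_i$ is odd. Let $C_I$ be the part of $\mathbb C[y,v]/(\mathrm a)$ of degree one in $v_i$ for $i\in I$ and of degree zero in the other $v_i$. By (c), every quadratic form in $v_i$ is congruent to a polynomial in $y$ and $w$. So there is a surjection
$$D_I=C_I[w]/(w(y))\longrightarrow R_I .$$

Multi-section rings of globally generated line bundles on flag varieties are defined by quadrics [BK, Thm. 3.5.3]. Therefore
$$C_I=\bigoplus_{t\ge0}H^0\big((\mathbb P^1)^s,\ \mathcal O(2t,t,\dots,t)\otimes\mathcal O(e_I)\big),$$
where $e_I$ is the indicator vector of $I$. These groups vanish for $t<0$, because then $2t+1<0$. So $C_I$ is a full module of twisted sections, and it has depth at least $2$ along $y=0$. Consequently $D_I$ has no nonzero element supported on $y=0$.

Away from $y=0$, the module $D_I$ is a line bundle on the smooth irreducible variety $\{y\in Y\setminus0,\ w(y)=0\}$. The variety $\Lambda^\circ$ surjects onto this one, and a local generator of $D_I$ maps to $\prod_{i\in I}u_i\ne0$. Hence $D_I\to\mathcal O(\Lambda^\circ)$ is injective. The sign changes $v_i\mapsto-v_i$ separate the different $I$, so $R$ embeds in the domain $\mathcal O(\Lambda^\circ)$.

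*The singular locus.* Thus $\hat X=\operatorname{Spec}R$ is irreducible and Lagrangian, with ideal generated by quadrics. By (c), the complement of $\Lambda^\circ$ is $M^*$. At a point of $M^*$ the differentials of (a)–(c) involve only $dy$, so the tangent space has dimension at least $n+s$. Hence $\operatorname{Sing}\hat X=M^*$ and $c=s$.

If the singular locus of a standard cone is a linear subspace, then the cone is the product of that subspace and a subadjoint cone. But (b) shows that $\hat X$ is not invariant under translation by $M^*$. So $X$ is not standard. ∎

## 4. Lie groups and representation theory

### 4.1 A lower bound for the zero fibre

**Lemma 4.1.** *Let $K$ be semisimple and $V$ a symplectic $K$-module without zero weights. Suppose that, for every root $\alpha$, the number of weights of $V$ which are positive multiples of $\alpha$, counted with multiplicity, is even. Then $\dim Z(V)\ge n$.*

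**Proof.** Fix a maximal torus and a Borel subgroup $T\subset B$. Let $F$ be the sum of the weight spaces which are positive on a general dominant cocharacter. This is a $B$-stable Lagrangian subspace. Let $\Pi$ be the product of its weights.

A reflection $s_\alpha$ multiplies $\Pi$ by a sign, which is the parity of the order of vanishing of $\Pi$ along $\ker\alpha$. So $\Pi$ is invariant under the Weyl group $\mathcal W$.

Consider $\mathcal F=K\times^BF\subset K/B\times V$. For $v\in gF$, the functional $\xi\mapsto q_\xi(v)$ vanishes on $\operatorname{Ad}_g\mathfrak b$. The moment map is therefore a section of the pull-back of $T^*(K/B)$ to $\mathcal F$, and the zeros of this section map into $Z(V)$. Hence the $T$-equivariant Chow class
$$\gamma=(\mathrm{pr}_V)_*\big(c_{\rm top}(T^*(K/B))\cap[\mathcal F]\big)\in A^T_n(V)$$
comes from $A_n^T(Z(V))$. That group vanishes if $\dim Z(V)<n$. On the other hand, localisation at the fixed points of $K/B$ [EG] gives
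$$\gamma=\pm\sum_{w\in\mathcal W}w\Pi=\pm|\mathcal W|\,\Pi\ne0 .\qquad∎$$

### 4.2 Simple groups

**Lemma 4.2.** *Let $K$ be simple and $E$ an admissible irreducible symplectic $K$-module, with $K$ not acting as $Sp(E)$. Then $\delta(E)=0$, and $(K,\dim E)$ appears in the following table.*

| Row | $(K,\dim E)$ |
|---|---|
| I | $(SL_2,4)$, $(Sp_6,14)$, $(SL_6,20)$, $(Spin_{11},32)$, $(Spin_{12},32)$, $(E_7,56)$ |
| II | $(SL_2,6)$, $(Sp_4,20)$, $(Sp_{10},110)$ |
| III | $(Sp_4,16)$, $(Sp_8,48)$, $(Spin_{13},64)$ |

**Proof.** From $\dim E-\dim K\le\dim Z(E)\le\frac12\dim E$ we get $\dim E\le2\dim K$.

Irreducible symplectic modules exist only in types $A_{4l+1}$, $B_{4l+1}$, $B_{4l+2}$, $C_l$, $D_{4l+2}$ and $E_7$ [Bo, VIII, §7.5]. Their dimension increases strictly with each coefficient of the highest weight. Apart from the table and the defining modules in type $C$, the smallest ones have the following dimensions.

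| Type | $A_1$ | $A_5$ | $B_5$ | $B_6$ | $C_2$ | $C_3$ | $C_4$ | $C_5$ | $D_6$ | $E_7$ |
|---|---|---|---|---|---|---|---|---|---|---|
| Dimension | 8 | 540 | 320 | 768 | 40 | 56 | 120 | 132 | 352 | 912 |

In higher rank they have dimension $\binom{2l}l$ for $A_{2l-1}$ ($l\ge5$), $2^l$ for $B_l$ ($l\ge9$), $\binom{2l}3-2l$ for $C_l$ ($l\ge6$) and $2^{l-1}$ for $D_l$ ($l\ge10$). All these numbers exceed $2\dim K$.

It remains to show that $\dim Z(E)\ge\frac12\dim E$. In row I the closure of the highest weight orbit is a subadjoint cone. In row II we have $\dim E=2\dim K$. In row III, Lemma 4.1 applies, because the weights are:

- for $Sp_4$: $\pm2\epsilon_i\pm\epsilon_j$ with $i\neq j$ once, and $\pm\epsilon_i$ twice;
- for $Sp_8$: $\pm\epsilon_i\pm\epsilon_j\pm\epsilon_l$ with distinct indices once, and $\pm\epsilon_i$ twice;
- for $Spin_{13}$: $\frac12(\pm1,\dots,\pm1)$. ∎

### 4.3 Tensor products

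After passing to a finite cover of the acting group, every irreducible symplectic module has the form considered in the next lemma.

**Lemma 4.3.** *Let $V=E\otimes U$ be an admissible module of $K\times H$. Here $K$ is simple, $E$ is an irreducible symplectic $K$-module of dimension $2m$, and $U$ is an orthogonal $H$-module of dimension $k$.*

1. *The $K$-module $E$ is admissible.*
2. *We have $\delta(V)=0$, except possibly when $K=Sp(E)$ and $k$ is odd and less than $2m$.*
3. *If $Z(V)$ is irreducible and Lagrangian, then either $k>2m$ and $Z(V)=Z_{m,k}$, or $k=1$ and $E$ is in the table of Lemma 4.2.*

**Proof.** For a unit vector $u\in U$ we have $Z(E)\otimes u\subset Z(V)$, which proves 1. If $k$ is even or $k>2m$, then 2 and 3 follow from $Z_{m,k}\subset Z(V)$ and Proposition 3.1. So let $k=2r+1<2m$.

Suppose $K=Sp(E)$. Every $a\in Z(V)$ has isotropic support in $U$, so its rank is at most $r<m$. Its support in $E$ is then orthogonal to some symplectic plane, and the group $SL_2$ of this plane fixes $a$. The defining module of this $SL_2$ has odd multiplicity $k$ in $V$. By Lemma 2.2, $Z(V)$ is not Lagrangian.

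Suppose $K\ne Sp(E)$. Then $\dim Z(E)=m$ by Lemma 4.2. Take an isotropic subspace $\Pi=\langle p_1,\dots,p_r\rangle\subset U$ of dimension $r$ and a unit vector $u\in\Pi^\perp$. Consider the tensors
$$a=v_0\otimes u+\sum_{i=1}^rv_i\otimes p_i ,$$
where $v_0\in Z(E)$ and $v_0,\dots,v_r$ are independent and span an isotropic subspace. They have $\mu_U(a)=0$ and $\mu_E(a)=v_0^2$, so they lie in $Z(V)$. The support of $a$ in $U$ is $\Pi^\perp$, which determines $\Pi$. As $\Pi$ varies, these tensors therefore fill a set of dimension
$$\binom{r+1}2+m+\sum_{i=1}^r(2m-i)=mk .$$
This proves 2.

If $Z(V)$ is irreducible, this set is dense, so $\mu_E$ has rank at most $1$ on $Z(V)$. Suppose $r\ge1$. Choose a smooth point $v\neq0$ of $Z(E)$ and a tangent vector $v'$ at $v$ not proportional to $v$. Then $\omega(v,v')=0$ and $\omega(\mathfrak kv,v')=0$. For isotropic $p,p'\in U$ with $(p,p')=1$, the tensor $v\otimes p+v'\otimes p'$ lies in $Z(V)$. It has $\mu_E=2vv'$, which has rank $2$. This contradiction shows that $k=1$. ∎

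## 5. Legendrian subvarieties cut out by quadrics

In Sections 5.1–5.3, $X$ is an irreducible Legendrian variety cut out by quadrics. I assume that it is not standard and is not a join of smaller Legendrian varieties. In particular it is nondegenerate. Let $G$ be as in Lemma 2.1, so that $\hat X=Z(V)$, and write $c=c(X)$. The aim is to prove
$$3c\le n\qquad\text{and}\qquad c^2\le10\,n\log_2(2n).\tag{5.1}$$

### 5.1 The irreducible case

**Proposition 5.1.** *If $V$ is an irreducible $G$-module, then (5.1) holds.*

**Proof.** By Lemma 4.3, $V$ is in the table. In row I the cone $\hat X$ contains a subadjoint cone, hence equals it, which is excluded.

In row II we have $\dim G=n$. The open orbit has finite stabilisers, so it is affine, and its complement is a divisor. Thus $c=1$, while $n\ge3$.

In row III I exhibit invariant subsets and apply Lemma 2.1.

- $(Sp_4,16)$, where $n=8$. The weight vectors of weights $2\epsilon_1+\epsilon_2$, $2\epsilon_1-\epsilon_2$ and $\epsilon_1+2\epsilon_2$ span a Borel-stable subspace $F\subset Z(V)$. The closed irreducible set $GF$ has dimension at most $4+3=7$. It contains the five-dimensional highest weight cone, and the inclusion is strict because the flag variety of $Sp_4$ contains no planes. So $c\le2$.

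- $(Sp_8,48)$, where $n=24$. For a nonzero $e\in\mathbb C^8$, the primitive $3$-vectors $e\wedge\beta$ form a space of dimension $14$. For $e$ of weight $\epsilon_1$, only the root $-2\epsilon_1$ gives a nonzero equation on this space. So $Z(V)$ meets it in a quadric of dimension $13$. At a general point of the quadric $\beta$ is indecomposable modulo $e$, so $e\wedge\beta$ determines $[e]$. These quadrics sweep out an invariant set of dimension $7+13=20$. So $c\le4$.

- $(Spin_{13},64)$, where $n=32$. The highest weight cone has dimension $22$. So $c\le10$.

In each case (5.1) holds. ∎

### 5.2 The reducible case

Assume now that $V$ is reducible. Let $W\subset V$ be a maximal isotropic submodule, possibly zero, and put $V_0=W^\perp/W$.

The module $V_0$ has no nonzero isotropic submodule. So it is an orthogonal sum of irreducible symplectic modules, which I call the *summands*. The set $\hat X\cap W^\perp$ is the preimage of $Z(V_0)$. Hence every sum of summands is admissible.

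Let $L$ be a finite cover of a Levi subgroup of $G$ which is a product of a torus and simply connected simple groups. For each simple factor of the form $K=Sp(E_K)$, including $SL_2$ and $Spin_5$, put $\dim E_K=2m_K$. Let
$$B_K=E_K\otimes U_K$$
be the sum of all summands $E_K\otimes U$ with $\dim U$ odd. A summand lies in at most one $B_K$. Call $K$ *critical* if $\dim U_K=2r_K+1<2m_K$.

By Proposition 3.1, $\delta(B_K)\le m_K-r_K$ if $K$ is critical, and $\delta(B_K)=0$ otherwise. By Lemma 4.3, the summands lying in no $B_K$ have defect zero.

One configuration needs separate treatment. Call three critical factors $K,K',K''\simeq SL_2$ a *triple* if $E_K\otimes E_{K'}\otimes E_{K''}$ is a summand. Its sum with $B_K=E_K$, $B_{K'}=E_{K'}$ and $B_{K''}=E_{K''}$ is the restriction of $(Sp_6,14)$ to $SL_2^3$. So this sum has defect zero. Fix a maximal family of disjoint triples.

Now decompose $V_0$ into *pieces* of three kinds:

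- the 14-dimensional modules attached to the chosen triples;
- the remaining nonzero $B_K$;
- the remaining summands.

Let $\mathcal I$ be the set of critical factors lying in no chosen triple, and put
$$d=\sum_{K\in\mathcal I}(m_K-r_K).$$

**Lemma 5.2.** *We have $c\le d$.*

**Proof.** Let $\Gamma\subset W^\perp$ be the preimage of $\prod Z(P)$, where $P$ runs over the pieces. It is a closed invariant subset of $\hat X$ of dimension at least $n-d$. By Lemma 2.1 it suffices to show that $\Gamma\ne\hat X$.

Suppose that $\Gamma=\hat X$. Then $W=0$ because $X$ is nondegenerate, and there is only one piece because $X$ is not a join. As $V$ is reducible, this piece is some $B_K$ or comes from a triple. In the first case $X$ is orthosymplectic by Lemma 4.3. In the second, $X$ contains $Gr_L(3,6)$ and so equals it. Both are excluded. ∎

### 5.3 Two inequalities

**Lemma 5.3.** *We have $3d\le n$.*

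**Proof.** Call the pieces and the composition factors of $W$ *constituents*. Put $s(P)=\frac12\dim P$ for a piece and $s(P)=\dim P$ for a composition factor of $W$. Then $\sum s(P)=n$.

Let $\mathcal I_0=\{K\in\mathcal I:r_K=0\}$. Each $K\in\mathcal I_0$ acts nontrivially on some constituent other than $B_K$. Otherwise $V=E_K\oplus V^K$, and the quadrics coming from $K$ would force $\hat X\subset V^K$.

Let $b(P)$ be the sum of the $m_K$ over those $K\in\mathcal I_0$ which act nontrivially on $P$ and have $B_K\ne P$. Then $\sum b(P)\ge\sum_{\mathcal I_0}m_K$. I claim that
$$s(P)\ge2b(P)+\begin{cases}m_K&\text{if }P=B_K,\ K\in\mathcal I_0,\\ 3(m_K-r_K)&\text{if }P=B_K,\ K\in\mathcal I\setminus\mathcal I_0,\\ 0&\text{otherwise.}\end{cases}$$
Summing over $P$ then gives the lemma.

An irreducible $L$-module on which the factors $K_1,\dots,K_j$ act nontrivially has dimension at least $\prod2m_{K_i}\ge\sum2m_{K_i}$. This proves the claim for the composition factors of $W$. For the piece of a triple, $b(P)=0$.

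Let $P=B_K$. The same estimate gives $\dim U_K\ge2b(P)$, which suffices if $K$ is not critical. If $K$ is critical, it gives $b(P)\le r_K$. For $r_K=0$ we have $s(P)=m_K$. For $r_K\ge1$ we have
$$s(P)\ge3m_K\ge2r_K+3(m_K-r_K).$$

Finally, let $P$ be one of the remaining summands, and let $K_1,\dots,K_j\in\mathcal I_0$ be the factors acting nontrivially on it, with $j\ge1$. Write $m_i=m_{K_i}$ and $P=R_1\otimes\dots\otimes R_j\otimes U$, with $R_i$ an irreducible $K_i$-module. We need $\dim P\ge4\sum m_i$.

This is clear if $\dim U\ge2$ or if $\dim R_i\ge4m_i$ for some $i$. Otherwise $U$ is trivial, and each $R_i$ is $E_{K_i}$ or one of the orthogonal modules $(SL_2,3)$, $(Sp_4,5)$. Since $P$ is symplectic, the number of defining modules among the $R_i$ is odd. It is not one, because $P$ lies in no $B_K$. So $j\ge3$.

For $j\ge3$ we have $\prod2m_i\ge4\sum m_i$, unless $j=3$ and all $m_i=1$. In that case $K_1,K_2,K_3$ form a triple, contrary to the maximality of the chosen family. ∎

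**Lemma 5.4.** *We have $c\cdot\sum_{K\in\mathcal I}m_K\le10\,n\log_2(2n)$.*

**Proof.** Fix $K\in\mathcal I$, and let $A\subset K$ be the group $SL_2$ of a symplectic plane in $E_K$. I first show that
$$c\le5\operatorname{codim}V^A .\tag{5.2}$$
As an $L$-module, $V\simeq W\oplus W^*\oplus V_0$. The part $W\oplus W^*$ contributes an even number to the multiplicity of any self-dual module of $K$ or of $A$.

Let $m_K\ge6$. Consider a summand $R\otimes U$, where $R$ is a nontrivial irreducible $K$-module and $U$ is a module of the other factors. If $\dim U$ is odd, then $R$ is symplectic, and it is admissible by Lemma 4.3. By Lemma 4.2 we then have $R=E_K$, so the summand lies in $B_K$. Thus every summand outside $B_K$ contributes an even number to the multiplicity of the defining module of $A$. The module $B_K$ contributes the odd number $\dim U_K$. Lemma 2.2 gives $c\le\operatorname{codim}V^A$.

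Let $m_K\le5$. By the definition of $B_K$, the multiplicity of $E_K$ in $V$ is odd, so $c\le\operatorname{codim}V^K$. In $\mathfrak k=\operatorname{Sym}^2E_K$ the bracket $[u^2,v^2]$ is a nonzero multiple of $\omega(u,v)\,uv$. It follows that the groups $SL_2$ of $m_K$ general planes generate $K$. Hence $\operatorname{codim}V^K\le m_K\operatorname{codim}V^A$, and (5.2) follows.

Now split each $E_K$, for $K\in\mathcal I$, into $m_K$ orthogonal planes. This gives commuting groups $A_1,\dots,A_t$, where $t=\sum_{\mathcal I}m_K$. Decompose $V$ into irreducible modules of $\prod A_i$. A module on which $j$ of the factors act nontrivially has dimension at least $2^j$, so $j\le\log_2(2n)$. Therefore
$$\sum_{i=1}^t\operatorname{codim}V^{A_i}\le2n\log_2(2n).$$
Together with (5.2), this proves the lemma. ∎

Since $c\le d\le\sum_{\mathcal I}m_K$, Lemmas 5.2–5.4 prove (5.1) in the reducible case.

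### 5.4 Classification

**Proof of Theorem 1.1.** Write $X$ as a join of Legendrian varieties $X_i\subset\mathbb P^{2n_i-1}$ which are not joins themselves. Each $X_i$ is a scheme-theoretic linear section of $X$, so it is cut out by quadrics. Also $c(X)=\min c(X_i)$.

If some $X_i$ is not standard, then (5.1) holds for $X_i$. The bounds in (5.1) increase with $n$, so (5.1) holds for $X$ too. This contradicts the hypothesis. ∎

**Proof of Corollary 1.2.** If $c>n/3$, then $X$ is standard, and it has no linear factor because it is nondegenerate. Now use $c(X)=\min c(X_i)$ and $n=\sum n_i$. A subadjoint factor has $c=n_i$. The factor $X_{2,k}$ has $c=k-2$ and $n_i=2k$. The factor $X_{m,k}$ with $m\ge3$ has $c<n_i/3$. The two statements follow directly from these values. ∎

## 6. Smooth set-theoretic intersections of quadrics

**Proof of Theorem 1.4.** Assume that $X$ is not linear. Being smooth, it is then nondegenerate. By the first part of Lemma 2.1, $\hat X=Z(V)$ as a set. Write $T_v=T_v\hat X$ for $v\ne0$, and write $LG$ for a Lagrangian Grassmannian.

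*Step 1. Let $P$ be an irreducible module of any connected group, such that $\mathbb PZ(P)$ is smooth, irreducible and Legendrian. Then $P$ is in row I, or $P=\mathbb C^2\otimes U$ and $Z(P)=Z_{1,k}$. In both cases $\mathbb PZ(P)$ is subadjoint.*

By Lemma 4.3, Proposition 3.1 and Example 3.2, only five modules of rows II and III have to be excluded. For each of them, the table below gives a weight $\nu$ such that none of $2\lambda$, $2\nu$, $\lambda\pm\nu$ is a root or zero, where $\lambda$ is the highest weight.

| Module | $\lambda$ | $\nu$ |
|---|---|---|
| $(Sp_4,20)$ | $3\epsilon_1$ | $3\epsilon_2$ |
| $(Sp_4,16)$ | $2\epsilon_1+\epsilon_2$ | $\epsilon_1-2\epsilon_2$ |
| $(Sp_8,48)$, $(Sp_{10},110)$ | $\epsilon_1+\epsilon_2+\epsilon_3$ | $\epsilon_1-\epsilon_2+\epsilon_4$ |
| $(Spin_{13},64)$ | $\frac12(1,1,1,1,1,1)$ | $\frac12(1,1,1,-1,-1,-1)$ |

Both planes $\langle v_\lambda,v_{\pm\nu}\rangle$ lie in $Z(P)$. So the tangent space at $v_\lambda$ is not isotropic, and $v_\lambda$ is singular.

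By Step 1 we may assume that $V$ is reducible. Take $W$, $V_0$ and the summands as in Section 5.2. Let $E=\bigoplus E_j$ be the sum of those summands which are defining modules of factors $K_j=Sp(E_j)$. The $K_j$ are distinct, since two isomorphic summands would contain an isotropic submodule.

For any other summand $P$, the cone $Z(P)$ spans $P$. If $v$ is a nonzero vector of $W$, or $W=0$ and $v$ is a nonzero vector of $Z(P')$ for another summand $P'$, then $T_v$ contains the preimage of $P$. This is impossible, as $T_v$ is isotropic. So either $W\ne0$ and $V_0=E$, or $W=0$ and $V=P\oplus E$ with a single further summand $P$. In both cases $E\ne0$.

*Step 2. The case $W\ne0$.*

Let $\dim E=2t$. The morphism $\gamma:\mathbb P(W)\to LG(E)$, $w\mapsto T_w/W$, is equivariant for $\prod K_j$. This group has no fixed point on $LG(E)$, so $\gamma^*\mathcal O(1)=\mathcal O(e)$ with $e\ge1$.

Comparing weights at torus-fixed points shows that every weight $\nu$ of $W$ satisfies $e\nu=\pm\epsilon_1\pm\dots\pm\epsilon_t$. Hence $e=1$, and $\dim W\ge2^t$ by Weyl group invariance. Thus $\gamma$ embeds $\mathbb P(W)$ as a linear subspace of the Plücker space. A Lagrangian Grassmannian contains no planes, so $t=1$ and $\dim W=2$.

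Then $V=\mathbb C^2\otimes\mathbb C^3$ as a $K_1$-module. The quadrics of $K_1$ already cut out $Z_{1,3}$, so $X=\mathbb P^1\times Q^1$.

*Step 3. The case $V=P\oplus E$.*

Let $\sigma_j$ be the involution equal to $-1$ on $E_j$ and to $1$ on the other summands. It preserves $\hat X=Z(V)$. If $v\neq0$ is a point of $\hat X$ fixed by $\sigma_j$, then $T_v\cap E_j$ is Lagrangian in $E_j$. In particular each $K_j$ acts nontrivially on $P$.

The set $Z(P)\setminus0$ is the common fixed locus of the $\sigma_j$, so it is smooth and Lagrangian in $P$. It is irreducible, since every component contains the highest weight orbit. So Step 1 applies to $P$.

If $P$ is in row I, then it is $(SL_2,4)$ or $(Sp_6,14)$, and $E$ is the defining module. Then $V$ is a restriction of $\mathbb C^2\otimes\mathbb C^3$ or of $\Lambda^3\mathbb C^6$. So $X$ contains, and hence equals, $\mathbb P^1\times Q^1$ or $Gr(3,6)$.

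Otherwise $P=E_K\otimes U$ with $K=SL_2$ and $\dim U=k\ge3$. Fix a nonzero $x\in E_K$. There are two cases.

*(i) $E_K$ is one of the $E_j$, say $E_K=E_1$.* Then $P\oplus E_1=E_K\otimes(U\oplus\mathbb C)$, and $\hat X\supset Z_{1,k+1}$. If $E=E_1$, then $X=X_{1,k+1}$.

If there is a second summand $E_2$, then $u\mapsto T_{x\otimes u}\cap E_2$ is a $K_2$-equivariant morphism from the quadric in $\mathbb P(U\oplus\mathbb C)$ to $LG(E_2)$. It is invariant under $\sigma_1$, so it descends to the quotient $\mathbb P(U)$. There it is surjective by equivariance, hence finite. So every $K_2$-orbit in $\mathbb P(U)$ is open. This is impossible, since $K_2$ preserves a quadric.

*(ii) $E_K$ is not among the $E_j$.* If $k=4$, then $P$ is a tensor product of three planes, and choosing $K=K_1$ brings us back to (i). So let $k\ne4$. The quadric $Q^{k-2}\subset\mathbb P(U)$ then has Picard number one.

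The equivariant morphism $Q^{k-2}\to LG(E_1)$, $u\mapsto T_{x\otimes u}\cap E_1$, is therefore finite. So $K_1$ is transitive on the quadric, and the morphism is an isomorphism because $LG(E_1)$ is simply connected. The other factors then act trivially on the quadric, so $E=E_1$. Moreover $LG(E_1)$ is a quadric only for $(\dim E_1,k)=(4,5)$ or $(2,3)$.

For $(4,5)$, the module $V$ is the restriction of $(Sp_6,14)$ to $Sp_2\times Sp_4$, so $X=Gr_L(3,6)$. For $(2,3)$, the quadrics of $K$ force the component in $P$ to lie in $Z_{1,3}$. The quadrics of $K_1$ then force the component in $E_1$ to vanish. This contradicts nondegeneracy and completes the proof. ∎
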